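\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{AIuse}{AI Usage Statement}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\Sph}{S^{2n-1}}
\newcommand{\nn}{\mathbf n}
\newcommand{\sd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
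\DeclareMathOperator{\Dom}{Dom}

\title[Vertical Variations and the Jacobi Spectrum]
{Vertical Variations and the Jacobi Spectrum of Pansu Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge2$, we give short proofs of the results of Chen, Kao and
Lien on the second variation of horizontal perimeter in $\Hn$:
its existence at compact $C^2$ boundaries, its equality with the
closed Jacobi form on the Pansu sphere, and the full Jacobi spectrum,
with index one, nullity $2n+1$ and volume-preserving stability.
The Hessian is read off from vertical variations of the two
hemispheres, without linearizing curvature. A single identity for
trigonometric monomials gives the vertical Jacobi field, the Hardy
inequality that closes the form, and all the eigenvalues.
\end{abstract}
\maketitle

\section{Introduction}

Horizontal perimeter in the Heisenberg group $\Hn$ integrates the
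length of a vector that vanishes at characteristic points. Its second
variation is therefore a singular integral, and the Jacobi operator
of a Pansu sphere has singular coefficients. For $n\ge2$, Chen, Kao
and Lien~\cite{CKL} showed that the second variation exists at every
compact $C^2$ boundary, identified it on the Pansu sphere with a
closed quadratic form, and found the spectrum of that form. We reprove
their four main results with the same hypotheses and conclusions.

Before \cite{CKL}, Hladky and Pauls~\cite{HP} had computed the second
variation away from the characteristic set, and Cheng and
Hwang~\cite{CH} had studied vertical variations of graphs. Hurtado and
Rosales~\cite{HR} proved stability of Pansu spheres in dimension
three. In higher dimensions, Montefalcone treated the radial spectrum
of the horizontal Laplacian~\cite{MontSpec} and radial and local
stability~\cite{MontStab}. The companion papers \cite{CKLrig,CKLiso}
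address rigidity and the isoperimetric inequality, and are not used
here.

The largest saving is in the identification of the Hessian. The proof
in \cite{CKL} linearizes the mean curvature of a general hypersurface,
passes to $C^2$ patches by smooth approximation, and evaluates the
shape operator of the sphere. We omit all three steps. Each open
hemisphere is a graph, and the second derivative of its perimeter
under vertical variations takes one line. This determines the Hessian
off the equator. The Hessian is given by a differential operator with
smooth coefficients, so it is determined across the equator as well.

For differentiability, \cite{CKL} uses components of the horizontal
normal as coordinates, with a separate bi-Lipschitz argument for
$C^{1,1}$ variations. We compare the normal with its minimum on
two-dimensional slices. The resulting estimate covers all the
variation classes at once, and stationarity then follows from the
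divergence theorem.

For the spectrum, \cite{CKL} conjugates the form domain to a space of
Hilbert-valued $H^1_0$ functions, proves a density theorem there, and
reduces a P\"oschl--Teller equation to the Gegenbauer equation. We
apply the Jacobi operator directly to monomials, on which it is
triangular. Completeness comes from the Weierstrass theorem, and
density of test functions is a consequence.

Several ideas are retained from \cite{CKL}: the parametrization of the
sphere, smoothing of the norm, pole cutoffs, separation of the angular
variable, and the pairing with dilation. The rank bound goes back to
\cite{Balogh,CHY}, and two transverse directions are also used in
\cite{CKLiso}. The normal field of a hemisphere is the calibration of
Ritor\'e~\cite{Ritore}. Jacobi's ground-state substitution
(see \cite{FCS}), the triangular construction of orthogonal
polynomials, and the stability test through a solution of
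$Lf=\text{const}$ (see \cite{Koiso}) are classical. No statement of
\cite{CKL} is assumed. We do not reprove its auxiliary Jacobi pairing
for general hypersurfaces, which the main results do not need.

\subsection{Main results}

Let $n\ge2$, and let $\Omega\subset\Hn$ be a bounded open set with
$C^2$ boundary $\Sigma$. For the standard left-invariant metric, let
$N$ be the outward unit normal, $N_b$ its horizontal part and
$d\sigma_\Sigma$ the area measure. A \emph{surface field} is a map
$W\colon\Sigma\to\RR^{2n+1}$, not necessarily tangent. Put
\[
  \Sigma^*=\{N_b\ne0\},\qquad
  d\sigma_H=|N_b|\,d\sigma_\Sigma,\qquad
  \varphi_W=\frac{\langle W,N\rangle}{|N_b|}.
\]
Write $P_H=\int d\sigma_H$ for horizontal perimeter, $V$ for volume,
$H_\Sigma$ for horizontal mean curvature, and $\cF_h=P_H-hV$ for
$h\in\RR$. The \emph{affine second variation} on $C^{1,1}$ surface
fields is
\[
  \cB_h(U,W)=\partial_{s_1}\partial_{s_2}\big|_{s=0}\,
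  \cF_h\bigl((\Id+s_1U+s_2W)\Sigma\bigr).
\]
The four statements below are numbered as in \cite{CKL}.

\begin{theorem}[Second variation at $C^2$ boundaries]\label{thm:C2}
Let $F_s\colon\Sigma\to\Hn$, with $F_0=\Id$, be
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item the restriction of a jointly $C^3$ family of ambient
diffeomorphisms, or
\item the restriction of the flow of a $C^2$ ambient field, or
\item an affine family $\Id+\sum_is_iW_i$ with $W_i\in C^{1,1}$.
\end{enumerate}
The perimeter of $F_s\Sigma$ and the volume it encloses are $C^2$
for small $s$. Their densities, pulled back to $\Sigma$, have
integrable first and second $s$-derivatives, and one may differentiate
twice under the integral sign.

The form $\cB_h$ has a unique continuous bilinear extension to $C^1$
fields, with $|\cB_h(U,W)|\le C_{\Sigma,h}\|U\|_{C^1}\|W\|_{C^1}$.
If $H_\Sigma=h$ on $\Sigma^*$, then at $s=0$
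\begin{equation}\label{eq:hess}
  \partial_i\cF_h(F_s\Sigma)=0,\qquad
  \partial_i\partial_j\cF_h(F_s\Sigma)
  =\cB_h(\partial_iF,\partial_jF).
\end{equation}
\end{theorem}

The unit Pansu sphere $\cS$ consists of the poles $(0,\pm\pi/4)$ and
the points
\begin{equation}\label{eq:param}
  (z,t)=\Bigl(\cos u\,e^{-iu}\zeta,\ \tfrac12(u+\sin u\cos u)\Bigr),
  \qquad |u|<\tfrac\pi2,\quad \zeta\in\Sph.
\end{equation}
Throughout, $r=|z|=\cos u$. Let $d\omega$ be the round measure on
$\Sph$, let $\nabla_b^S$ be the part of the round gradient orthogonal
to $i\zeta$, and put $\Delta_b^S=\dv\nabla_b^S$. As we check in
Section~\ref{sec:model}, on $\cS$ one has $H_\cS=2n$ and
\begin{equation}\label{eq:metric}
  d\sigma_H=r^{2n}\,du\,d\omega,\qquad
  |\nabla_b\varphi|^2=(\partial_u\varphi)^2+r^{-2}|\nabla_b^S\varphi|^2,
\end{equation}
where $\nabla_b$ is the horizontal tangential gradient. Let $\cX$ be
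the real space $L^2(\cS,d\sigma_H)$, with norm $\|\cdot\|$ and product
$(\cdot,\cdot)$. The \emph{energy space} $\cE_n$ consists of those
$\varphi\in\cX$ whose weak gradient on $\cS^*$ satisfies
\[
  \|\varphi\|_{\cE_n}^2=\|\nabla_b\varphi\|^2+\|\varphi/r\|^2<\infty.
\]
The \emph{Jacobi form} on $\cE_n$ and its differential expression are
\begin{align*}
  Q[\varphi]=Q(\varphi,\varphi)
    &=\|\nabla_b\varphi\|^2-(2n-2)\|\varphi/r\|^2,\\
  L&=-\partial_u^2+2n\tan u\,\partial_u-r^{-2}(\Delta_b^S+2n-2).
\end{align*}

\begin{corollary}[Hessian of the Pansu sphere]\label{cor:hess}
If $U,W$ are $C^1$ surface fields on $\cS$, then
$\varphi_U,\varphi_W\in\cE_n$ and
\[
  \cB_{2n}(U,W)=Q(\varphi_U,\varphi_W).
\]
Hence $\cF_{2n}''(0)=Q[\varphi_W]$ along any one-parameter family of
type \textup{(i)} or \textup{(ii)} with initial velocity $W$.
\end{corollary}

For $\Lambda\ge0$, let $\varrho(\Lambda)$ be the larger root of
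\begin{equation}\label{eq:root}
  \varrho(\varrho-1)=(n-1)(n-2)+\Lambda.
\end{equation}
Let $\mathcal I$ be the set of integer pairs $(d,m)$ with
$0\le m\le d$ and $d-m$ even, and put
\[
  \Lambda_{d,m}=d(d+2n-2)-m^2,\qquad
  \varrho_{d,m}=\varrho(\Lambda_{d,m}).
\]

\begin{theorem}[Jacobi spectrum]\label{thm:spec}
The form $Q$ is closed on $\cE_n$ and has $C_c^\infty(\cS^*)$ as a
core. Its Friedrichs operator $L$ has compact resolvent, and
\[
  \Spec(L)=\bigl\{(\varrho_{d,m}+k)^2-n^2:
  (d,m)\in\mathcal I,\ k\in\NN_0\bigr\}.
\]
The form has Morse index one and nullity $2n+1$ on $\cE_n$, and
$\ker L$ is the space of speeds $\varphi_K$ of the generators $K$ of
left translations.
\end{theorem}

A Pansu sphere of radius $R$ is a left translate of the image of $\cS$
under $(z,t)\mapsto(Rz,R^2t)$. Its Hessian is $\cB_{2n/R}$.

\begin{corollary}[Stability]\label{cor:stab}
On any Pansu sphere, $P_H''(0)\ge0$ along volume-preserving families
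of type \textup{(i)} or \textup{(ii)}, and the Hessian has index one
on $C^2$ ambient fields. A $C^1$ surface field $W$ with
$\delta V[W]=0$ has $\cB_{2n/R}(W,W)=0$ exactly when $\varphi_W$ is
the speed of a translation generator.
\end{corollary}

Section~\ref{sec:general} proves Theorem~\ref{thm:C2}.
Sections~\ref{sec:model} and~\ref{sec:energy} prove
Corollary~\ref{cor:hess}, and Section~\ref{sec:spectrum} proves the
last two statements.

\begin{AIuse}
This paper was written by an AI model. Its proofs have not been
refereed or checked by computer.
\end{AIuse}

\section{General second variation and stationarity}\label{sec:general}

A dot denotes the real Euclidean product, and vectors in
$\CC^n\times\RR$ are written $W=(W^z,W^t)$. The group law and contact
form are
\[
  (z,t)(z',t')=(z+z',\,t+t'-(iz)\cdot z'),\qquad
  \Theta=dt+(iz)\cdot dz.
\]
Let $Z_1,\dots,Z_{2n}$ list the fields
$X_j=\partial_{x_j}+y_j\partial_t$ and
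$Y_j=\partial_{y_j}-x_j\partial_t$. With $T=\partial_t$ they form the
orthonormal left-invariant frame, and $[X_j,Y_j]=-2T$. We identify a
horizontal vector with its $z$-component.

Let $\nn$ and $dA$ be the Euclidean outward unit normal and area of
$\Sigma$, and put
\[
  G=(Z_a\cdot\nn)_{a=1}^{2n}=\nn^z-\nn^t\,iz,\qquad \nu=G/|G|.
\]
The frame has determinant one, so
\begin{equation}\label{eq:speed}
  d\sigma_H=|G|\,dA,\qquad
  \varphi_W=\frac{W\cdot\nn}{|G|}
           =W^z\cdot\nu+\frac{\nn^t}{|G|}\,\Theta(W).
\end{equation}
On $\Sigma^*$ we have $H_\Sigma=\dv\nu=\sum_aZ_a\nu_a$ for any $C^1$
unit horizontal extension of $\nu$. The signed Euclidean distance to
$\Sigma$ is $C^2$ near $\Sigma$ \cite[Lemma~14.16]{GT}. Fix a global
$C^2$ function $\sd$ that agrees with it there. Then
$G=(Z_a\sd)_a$ extends $G$ to a $C^1$ map on $\Hn$.

\subsection{Rank bound and uniform integrability}

\begin{lemma}\label{lem:int}
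There are $\delta,C>0$ such that
$\int_\Sigma|\widetilde G|^{-3/2}\,dA\le C$ for every Lipschitz map
$\widetilde G\colon\Sigma\to\RR^{2n}$ with
$\|\widetilde G-G\|_{C^{0,1}}\le\delta$.
\end{lemma}

\begin{proof}
By compactness it suffices to work near one point $p$, and we may
assume $G(p)=0$. Then the $Z_a(p)$ form a basis of $T_p\Sigma$, and
$T\sd(p)\ne0$. The matrix $M=(Z_aZ_b\sd(p))$ represents the
differential of $G|_\Sigma$ at $p$. By the commutation relations,
$M-M^\top$ is a nonzero multiple of the standard symplectic matrix.
Hence $2n\le2\rank M$, and $\rank M\ge2$.

After a linear change of variables, we therefore have a chart
$x=(x',x'')\in\RR^2\times\RR^{2n-2}$ centred at $p$ in which
$|D_{x'}G(0)v|\ge3|v|$ for $v\in\RR^2$. If the product of closed
balls $B'\times B''$ and the number $\delta$ are small, then
$\widetilde G(x)-DG(0)x$ is $1$-Lipschitz on $B'\times B''$.
Fix $x''$, and let $y'$ minimize $|\widetilde G(\cdot,x'')|$ on $B'$.
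Then
\[
  2|\widetilde G(x',x'')|
  \ge|\widetilde G(x',x'')-\widetilde G(y',x'')|\ge2|x'-y'|.
\]
The integral of $|x'-y'|^{-3/2}$ over the disc $B'$ is bounded
independently of $y'$. Integration in $x''$ finishes the proof.
\end{proof}

\subsection{Differentiation and first variation}

Call a family $F_s$ with $F_0=\Id$ \emph{admissible} if
$s\mapsto F_s$ is $C^2$ with values in $C^1(\Sigma)$, and
$F_s\to\Id$ in $C^{1,1}(\Sigma)$ as $s\to0$. Families of type (iii)
are clearly admissible. So are those of types (i) and (ii), because
the ambient maps $\Phi_s$ and their derivatives $\partial_s\Phi_s$
are jointly $C^2$; for the flow of $X$, use
$\partial_s\Phi_s=X\circ\Phi_s$.

\begin{proof}[Proof of Theorem~\ref{thm:C2}]
We prove the theorem for every admissible family.

\emph{Densities.} For $F\in C^1(\Sigma;\RR^{2n+1})$, let $\nn_F$ be
the cross product of $dF(\tau_1),\dots,dF(\tau_{2n})$, where
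$(\tau_k)$ is a local $C^1$ Euclidean orthonormal tangent frame with
cross product $\nn$. Put
\[
  G_F=\nn_F^z-\nn_F^t\,iF^z,\qquad v_F=F^t\,\nn_F^t.
\]
For $F$ close to $\Id$ in $C^1$, the area formula and the divergence
theorem give $P_H(F\Sigma)=\int_\Sigma|G_F|\,dA$ and enclosed volume
$\int_\Sigma v_F\,dA$. Both $G_F$ and $v_F$ are polynomials in $F$
and the $dF(\tau_k)$. Hence $G_s=G_{F_s}$ and $v_{F_s}$ are $C^2$ in
$s$ with values in $C^0(\Sigma)$, and $G_s\to G$ in $C^{0,1}$. This
settles the volume. It also shows that Lemma~\ref{lem:int} applies to
$G_s$ for small $s$; in particular, $\{G_s=0\}$ is null.

\emph{Differentiation.} Choose a smooth function $\eta$ on $\RR^{2n}$
with $\eta(y)=|y|$ for $|y|\ge1$, and set
$\eta_\eps(y)=\eps\eta(y/\eps)$ for $0<\eps\le1$. For $y\ne0$ and
$j\le2$,
\[
  \bigl|D^j(\eta_\eps(y)-|y|)\bigr|
  \le C|y|^{-1}\mathbf1_{\{|y|<\eps\}}\le C\eps^{1/2}|y|^{-3/2}.
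\]
The chain rule and Lemma~\ref{lem:int} give, uniformly for small $s$,
\[
  \int_\Sigma\bigl|D_s^j\eta_\eps(G_s)-D_s^j|G_s|\bigr|\,dA
  \le C\eps^{1/2},\qquad j\le2.
\]
So the $C^2$ functions $\int\eta_\eps(G_s)\,dA$ converge uniformly,
together with two derivatives. Their limit $P_H(F_s\Sigma)$ is $C^2$,
with derivatives $\int D_s^j|G_s|\,dA$.

Let primes denote derivatives of $F\mapsto G_F$ and $F\mapsto v_F$ at
$\Id$, and let $\Pi$ be the orthogonal projection onto $\nu^\perp$.
For $C^1$ fields define
\begin{align}
  \delta\cF_h[W]&=\int_\Sigma\bigl(\nu\cdot G'[W]-hv'[W]\bigr)\,dA,
  \notag\\
  \cB_h(U,W)&=\int_\Sigma\Bigl(\frac{\Pi G'[U]\cdot\Pi G'[W]}{|G|}
     +\nu\cdot G''[U,W]-hv''[U,W]\Bigr)dA.\label{eq:B}
\end{align}
Differentiating under the integral at $s=0$ gives
\begin{equation}\label{eq:chain}
  \partial_i\cF_h=\delta\cF_h[\partial_iF],\qquad
  \partial_i\partial_j\cF_h=\cB_h(\partial_iF,\partial_jF)
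    +\delta\cF_h[\partial_i\partial_jF].
\end{equation}
Thus \eqref{eq:B} extends the affine second variation. Its integrand
is bilinear in $(U,dU)$ and $(W,dW)$, and
\begin{equation}\label{eq:Bbound}
  |\cB_h(U,W)|\le C\int_\Sigma
  \frac{(|U|+|dU|)(|W|+|dW|)}{|G|}\,dA.
\end{equation}
Lemma~\ref{lem:int} gives the $C^1$ bound. The extension is unique
because restrictions of smooth ambient fields are dense in
$C^1(\Sigma)$.

\emph{Stationarity.} Let $W$ be a smooth compactly supported ambient
field, $F_s=\Id+sW$ and $\Omega_s=F_s\Omega$. The horizontal field
$\nu_\eps=(\nabla\eta_\eps)\circ G$ is $C^1$ on $\Hn$, equals $\nu$
where $|G|>\eps$, and satisfies $|\nu_\eps|\le C$ and
$|D\nu_\eps|\le C/|G|$ on $\Sigma$. The divergence theorem gives
$\int_{\Omega_s}\dv\nu_\eps=\int_\Sigma\nu_\eps(F_s)\cdot G_s\,dA$.
Differentiate at $s=0$, using the transport formula on the left:
\[
  \int_\Sigma(\dv\nu_\eps)\,W\cdot\nn\,dA
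  =\int_\Sigma\bigl((\partial_W\nu_\eps)\cdot G
     +\nu_\eps\cdot G'[W]\bigr)\,dA.
\]
The integrands are dominated by $C/|G|$, and
$(\partial_W\nu)\cdot G=0$ on $\Sigma^*$ because $|\nu|=1$.
Let $\eps\to0$. Since $\delta V[W]=\int W\cdot\nn\,dA$, we obtain
\[
  \delta\cF_h[W]=\int_\Sigma(H_\Sigma-h)\,W\cdot\nn\,dA.
\]
If $H_\Sigma=h$ on $\Sigma^*$, density gives $\delta\cF_h=0$ on all
$C^1$ fields, and \eqref{eq:chain} becomes \eqref{eq:hess}.
\end{proof}

\section{Pansu geometry and the regular Hessian}\label{sec:model}

\subsection{The hemispheres as graphs}

In \eqref{eq:param} we have $dt/du=r^2>0$, so $\cS$ is smooth away
from the poles. Each hemisphere $\pm u>0$ is a graph $t=f(z)$, with
\[
  \nabla f=-\cot u\,z=\mp\frac{|z|z}{\sqrt{1-|z|^2}}.
\]
This is $C^1$ at $z=0$, so $\cS$ is $C^2$. On a hemisphere,
$\nn\,dA=\pm(-\nabla f,1)\,dz$ and
\begin{equation}\label{eq:nu}
  -\nabla f-iz=\cot u\;\nu,\qquad
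  \nu=z-\tan u\;iz=e^{-2iu}\zeta.
\end{equation}
Since $dz=r^{2n-1}|\sin u|\,du\,d\omega$, it follows that
\begin{equation}\label{eq:data}
  \begin{gathered}
  d\sigma_H=|\cot u|\,dz=r^{2n}\,du\,d\omega,\qquad
  |G|=\frac r{\sqrt{1-r^2+r^4}}\asymp r,\\
  \varphi_W=W^z\cdot\nu+\tan u\;\Theta(W).
  \end{gathered}
\end{equation}
Extend $\nu$ independently of $t$. The term $\tan u\;iz$ is a rotation
field with a radial coefficient and has no divergence, so $H_\cS=2n$.
By continuity, this and the formulas in $(u,\zeta)$ hold on the
equator too. The only characteristic points are the poles.

The horizontal tangent space of a hemisphere projects isometrically
onto $\nu^\perp=\RR i\nu\oplus(\CC\zeta)^\perp$. Thus
$|\nabla_bw|=|\Pi\nabla w|$ for $w=w(z)$. Moreover
$\partial_uz=-i\nu$, and $\zeta\mapsto z$ multiplies lengths in
$(\CC\zeta)^\perp$ by $r$. This proves \eqref{eq:metric}.

\subsection{Monomial and ground-state identities}

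\begin{lemma}\label{lem:mono}
Let $Y$ be smooth on $\Sph$ with $-\Delta_b^SY=\Lambda Y$. For
$\varrho\in\RR$ and $k\in\NN_0$, put
$e_k=r^{\varrho-n}\sin^ku\;Y$, and put $e_{-1}=e_{-2}=0$. Then
\begin{equation}\label{eq:mono}
  \begin{aligned}
  Le_k={}&\bigl((\varrho+k)^2-n^2\bigr)e_k-k(k-1)e_{k-2}\\
  &+\bigl((n-1)(n-2)+\Lambda-\varrho(\varrho-1)\bigr)r^{-2}e_k.
  \end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Put $b=\varrho-n$ and $g=r^b\sin^ku$. For $u\ne0$,
\[
  \tan u\,\frac{g'}g=b+k-\frac b{r^2},\qquad
  \frac{g''}g=\frac{b(b-1)}{r^2}+\frac{k(k-1)}{\sin^2u}-(b+k)^2.
\]
Insert these in $L$, and use $(b+k)(b+k+2n)=(\varrho+k)^2-n^2$ and
$b(b+2n-1)=\varrho(\varrho-1)-n(n-1)$.
\end{proof}

Take $Y=1$. The choices $(\varrho,k)=(n-1,1)$ and $(\frac12,0)$ give
\begin{equation}\label{eq:two}
  L\tan u=0,\qquad
  Lr^{1/2-n}=\bigl(\tfrac14-n^2+(n-\tfrac32)^2r^{-2}\bigr)r^{1/2-n}.
\end{equation}
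Next let $g=g(u)$ be smooth and nowhere zero on an open interval, and
let $\varphi\in\cE_n$ vanish for $u$ outside a compact subinterval.
Pointwise,
\[
  |\nabla_b\varphi|^2=g^2|\nabla_b(\varphi/g)|^2
  +g'\,\partial_u(\varphi^2/g).
\]
One integration by parts in $u$ yields the ground-state identity
\begin{equation}\label{eq:ground}
  Q[\varphi]=\int_\cS\Bigl(g^2|\nabla_b(\varphi/g)|^2
  +\frac{Lg}{g}\,\varphi^2\Bigr)d\sigma_H.
\end{equation}

\subsection{Vertical variations and the equator}

From now on, $\cB=\cB_{2n}$.

\begin{proposition}\label{prop:regular}
If $U,W\in C_c^\infty(\cS^*;\RR^{2n+1})$, then
$\cB(U,W)=Q(\varphi_U,\varphi_W)$.
\end{proposition}

\begin{proof}
Let $\mathcal R(U,W)=\cB(U,W)-Q(\varphi_U,\varphi_W)$, a symmetric
bilinear form.

Suppose first that $U$ is tangent to $\cS$, with flow $\psi_{s_1}$.
The family $(\Id+s_2W)\circ\psi_{s_1}$ is admissible, and its image
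does not depend on $s_1$. By \eqref{eq:hess}, $\cB(U,W)=0$. Also
$\varphi_U=0$, so $\mathcal R(U,W)=0$.

Suppose next that $W=wT$, with $w$ supported in one open hemisphere.
The family $\Id+sW$ moves the graph to $t=f+sw$. The volume is affine
in $s$, and by \eqref{eq:nu} the perimeter density is
$|\cot u\;\nu-s\nabla w|\,dz$. Therefore
\[
  \cB(W,W)=\int\frac{|\Pi\nabla w|^2}{|\cot u|}\,dz
  =\int_\cS\tan^2u\,|\nabla_bw|^2\,d\sigma_H=Q[w\tan u].
\]
The last step is \eqref{eq:ground} with $g=\tan u$. Since
$\varphi_W=w\tan u$, we get $\mathcal R(W,W)=0$. On an open hemisphere
$T$ is transverse, so every field there is a tangent field plus a
multiple of $T$. By polarization, $\mathcal R(U,W)=0$ whenever both
fields are supported in the same open hemisphere.

Finally, \eqref{eq:B} shows that $\mathcal R$ is the integral of a
bilinear expression in $(U,dU)$ and $(W,dW)$ whose coefficients are
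smooth on all of $\cS^*$. Integration by parts gives
$\mathcal R(U,W)=\int\mathcal DU\cdot W\,dA$ for a differential
operator $\mathcal D$ with smooth coefficients on $\cS^*$. Since
$\mathcal D$ is local, the preceding paragraph shows that
$\mathcal DU=0$ off the equator for every $U$. By continuity,
$\mathcal DU=0$ everywhere.
\end{proof}

\section{Energy domain and global Hessian}\label{sec:energy}

Fix a smooth function $0\le\chi\le1$, equal to zero on $[0,1]$ and
to one on $[2,\infty)$, and put $\chi_\eps=\chi(r/\eps)$. Both
$|d\chi_\eps|$ and $|\nabla_b\chi_\eps|$ are at most $C/r$. Hence, for
$\varphi\in\cE_n$,
\begin{equation}\label{eq:cut}
  \|\varphi-\chi_\eps\varphi\|_{\cE_n}^2
  \le C\int_{\{r\le2\eps\}}
  \bigl(|\nabla_b\varphi|^2+r^{-2}\varphi^2\bigr)d\sigma_H
  \longrightarrow0.
\end{equation}

\subsection{The closed form}

By the representation theorem \cite[Chapter~VI, Theorems~2.1
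and~2.6]{Kato}, a densely defined, closed, semibounded symmetric form
$Q$ has a self-adjoint operator. This operator sends $\psi$ to $g$
exactly when $\psi$ is in the form domain and
$Q(\psi,\cdot)=(g,\cdot)$ there.

\begin{proposition}\label{prop:closed}
The norm $(Q[\varphi]+n^2\|\varphi\|^2)^{1/2}$ is equivalent to
$\|\varphi\|_{\cE_n}$, so $Q$ is closed and semibounded. If
$\psi\in\cE_n$ is smooth on $\cS^*$ and the function $L\psi$ lies in
$\cX$, then
\begin{equation}\label{eq:green}
  Q(\psi,\varphi)=(L\psi,\varphi)\qquad(\varphi\in\cE_n).
\end{equation}
\end{proposition}

\begin{proof}
The space $\cE_n$ is complete, since weak derivatives are closed, and
it is dense in $\cX$. Apply \eqref{eq:ground} to $\chi_\eps\varphi$
with $g=r^{1/2-n}$. By \eqref{eq:two} and \eqref{eq:cut},
\[
  Q[\varphi]+n^2\|\varphi\|^2\ge(n-\tfrac32)^2\|\varphi/r\|^2.
\]
As $\|\varphi\|_{\cE_n}^2=Q[\varphi]+(2n-1)\|\varphi/r\|^2$, this
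gives one comparison of the norms; the other is immediate. Identity
\eqref{eq:green} holds with $\chi_\eps\varphi$ in place of $\varphi$
by the definition of the weak gradient, and \eqref{eq:cut} lets us
pass to the limit.
\end{proof}

We write $L$ also for the operator of $Q$. By \eqref{eq:green}, every
$\psi$ as in the proposition lies in $\Dom(L)$, and the two meanings
of $L\psi$ agree.

\subsection{Variations that move the poles}

\begin{proof}[Proof of Corollary~\ref{cor:hess}]
For a $C^1$ surface field put
\[
  \|W\|_*^2=\int_\cS\bigl(r^{-4}|W|^2+r^{-2}|dW|^2\bigr)d\sigma_H.
\]
Since $d\sigma_H=r^{2n}\,du\,d\omega$ and $n\ge2$, we have
$\|W\|_*\le C\|W\|_{C^1}$. The maps $\nn$ and $G$ are $C^1$ and
$|G|\asymp r$, so \eqref{eq:speed} gives
\[
  r^{-1}|\varphi_W|+|\nabla_b\varphi_W|
  \le C\bigl(r^{-2}|W|+r^{-1}|dW|\bigr).
\]
Thus $\varphi_W\in\cE_n$ and $\|\varphi_W\|_{\cE_n}\le C\|W\|_*$.
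From \eqref{eq:Bbound} and $dA=d\sigma_H/|G|$ we also get
$|\cB(U,W)|\le C\|U\|_*\|W\|_*$. Both sides of the asserted identity
are therefore continuous for $\|\cdot\|_*$.

As in \eqref{eq:cut}, $\|W-\chi_\eps W\|_*\to0$. Each $\chi_\eps W$
is a $C^1$ limit of fields in $C_c^\infty(\cS^*;\RR^{2n+1})$, so
Proposition~\ref{prop:regular} extends to all $C^1$ fields. The last
assertion follows from \eqref{eq:hess}.
\end{proof}

\section{Full spectrum, translation kernel, and stability}
\label{sec:spectrum}

We recall the angular decomposition; compare \cite{Folland}. The
spherical harmonics of degrees $d\ge0$ decompose $L^2(\Sph)$ into
finite-dimensional eigenspaces of the round Laplacian, with
$-\Delta^S=d(d+2n-2)$. The unit Killing field $T_S=i\zeta$ acts
skew-symmetrically on each of them, and $\Delta_b^S=\Delta^S-T_S^2$.
On monomials of bidegree $(p,q)$ in $(\zeta,\bar\zeta)$ we have
$-T_S^2=(p-q)^2$. Every $(p,q)$ occurs among harmonics, as
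$\operatorname{Re}(\zeta_1^p\bar\zeta_2^q)$ shows. Put $d=p+q$ and
$m=|p-q|$. It follows that $L^2(\Sph)$ has a real orthonormal basis
of harmonics $Y$ with
\[
  -\Delta_b^SY=\Lambda_{d,m}Y,\qquad
  \Lambda_{d,m}\ge(2n-2)d,
\]
in which each $(d,m)\in\mathcal I$ occurs a finite, nonzero number of
times.

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
\emph{Eigenfunctions.} Fix a basis element $Y$, and take
$\varrho=\varrho_{d,m}\ge n-1$ in Lemma~\ref{lem:mono}. Then
$r^{-1}|e_k|+|\nabla_be_k|\le C_kr^{\varrho-n-1}$, and
$\int r^{2\varrho-2}\,du<\infty$, so $e_k\in\cE_n$. By
\eqref{eq:root}, the last term of \eqref{eq:mono} vanishes.
Proposition~\ref{prop:closed} gives $e_k\in\Dom(L)$ and
\[
  Le_k=\mu_ke_k-k(k-1)e_{k-2},\qquad \mu_k=(\varrho+k)^2-n^2.
\]
Let $E_k$ be the span of $e_0,\dots,e_k$, with $E_{-1}=\{0\}$, and
let $p_k\in E_k$ be a unit vector orthogonal to $E_{k-1}$. The vector
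$(L-\mu_k)p_k$ lies in $E_{k-1}$. It is also orthogonal to $E_{k-1}$,
because $L$ is symmetric and preserves $E_{k-1}$. Hence
$Lp_k=\mu_kp_k$.

\emph{Completeness.} For any function $g$ on $(-1,1)$,
\[
  \|r^{\varrho-n}g(\sin u)Y\|^2
  =\int_{-1}^1g(x)^2(1-x^2)^{\varrho-1/2}\,dx.
\]
The measure on the right is finite, so polynomials are dense in its
$L^2$ space by the Weierstrass theorem. Thus the $p_k$ span a dense
subspace of the functions in $\cX$ of the form $a(u)Y(\zeta)$.
Varying $Y$ gives an orthonormal eigenbasis $(\phi_j)$ of $\cX$, whose
eigenvalues $\lambda_j$ are the numbers in the theorem. They tend to
infinity, since $\Lambda_{d,m}\ge(2n-2)d$. This proves the formula
for the spectrum and the compactness of the resolvent.

\emph{The core.} Each $\lambda_j+n^2$ is positive. So an element of
$\cE_n$ that is orthogonal to all $\phi_j$ for $Q+n^2(\cdot,\cdot)$
is orthogonal to them in $\cX$, and is zero. The $\phi_j$ therefore
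span a dense subspace of $\cE_n$, and
\begin{equation}\label{eq:diag}
  Q[\varphi]=\sum_j\lambda_j(\varphi,\phi_j)^2\qquad(\varphi\in\cE_n).
\end{equation}
The functions $\chi_\eps\phi_j$ belong to $C_c^\infty(\cS^*)$ and
converge to $\phi_j$ by \eqref{eq:cut}. Hence $C_c^\infty(\cS^*)$ is
a core, and $L$ is the Friedrichs operator.

\emph{Index and kernel.} The function $\varrho(\Lambda)$ is strictly
increasing, with $\varrho(0)=n-1$ and $\varrho(2n-2)=n$. Thus
$\varrho_{d,m}+k<n$ only for $d=k=0$, and $\varrho_{d,m}+k=n$ only for
$(d,k)=(0,1)$ or $(1,0)$. In these cases $Le_k=\mu_ke_k$. The negative
eigenspace is therefore spanned by $\sec u$, and
\[
  \ker L=\{c\tan u+a\cdot\zeta:\ c\in\RR,\ a\in\CC^n\}.
\]
By \eqref{eq:diag}, the index is one and the nullity is $2n+1$.

Left translation in the direction $(a,c)$ has generator
$K=(a,\,c+(iz)\cdot a)$, with $\Theta(K)=c+2(iz)\cdot a$. Equations
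\eqref{eq:nu} and \eqref{eq:data} give
\[
  \varphi_K=a\cdot(z+\tan u\;iz)+c\tan u=a\cdot\zeta+c\tan u.
\]
These are exactly the elements of $\ker L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
Translations and dilations are affine maps that permute the
translation generators, and dilation by $R$ multiplies $P_H$ by
$R^{2n+1}$ and $V$ by $R^{2n+2}$. So it suffices to treat $\cS$.

The dilation field $D=(z,2t)$ has speed $\varphi_D=1+u\tan u>0$, which
lies in $\cE_n$ by Corollary~\ref{cor:hess}. From $L\tan u=0$ we get
\[
  L(u\tan u)=-2r^{-2}+2n\tan^2u=(2n-2)r^{-2}-2n.
\]
Since $L1=-(2n-2)r^{-2}$, this gives $L\varphi_D=-2n$. By
\eqref{eq:green},
\[
  Q(\varphi_D,\varphi)=-2n\int_\cS\varphi\,d\sigma_H,\qquad
  Q[\varphi_D]<0.
\]
So the ambient index is at least one. It is at most one by
Corollary~\ref{cor:hess} and Theorem~\ref{thm:spec}.

Now let $\varphi=\varphi_W$ with
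$\delta V[W]=\int\varphi\,d\sigma_H=0$. Since
$(\varphi_D,\sec u)>0$, we can choose $c\in\RR$ with
$(\varphi+c\varphi_D,\sec u)=0$. Then \eqref{eq:diag} yields
\[
  0\le Q[\varphi+c\varphi_D]=Q[\varphi]+c^2Q[\varphi_D].
\]
Hence $Q[\varphi]\ge0$. Equality forces $c=0$, and then
$\varphi\in\ker L$ by \eqref{eq:diag}. Conversely, $Q$ vanishes on
$\ker L$. Finally, a volume-preserving family with initial velocity
$W$ has $\delta V[W]=0$ and
$P_H''(0)=\cF_{2n}''(0)=Q[\varphi_W]\ge0$.
\end{proof}

\end{document}
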